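\documentclass{amsart}
\usepackage{amssymb}
\usepackage{natbib}
\bibpunct{[}{]}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\dt}[1]{\textbf{#1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Split}{Split}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Isotopic Meshing of Singular Sets]{Isotopic Meshing of Singular Algebraic and Analytic Sets by Subdivision, in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a function $f$ on a box in $\RR^n$ and $\eps>0$, we seek a polyhedron that is $\eps$-isotopic to the zero set of $f$. Complete and purely numerical algorithms for this problem have been known only for algebraic curves in the plane. Burr, Choi, Galehouse and Yap asked for one that handles surfaces with curves of singularities. We give one for all integer polynomials in every dimension, with no restriction on the singularities. It consults $f$ only through the interval exclusion test, and it uses a priori bounds only to choose its precision. For analytic $f$, where no stopping rule can exist, its output becomes correct and stops changing as the precision grows. Both results come from a reconstruction theorem: a single procedure recovers the ambient isotopy type of every compact subanalytic set from any sufficiently accurate point sample.
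\end{abstract}

\maketitle

\section{Introduction}

Let $B_0=[-1,1]^n$, let $f$ be a real function on $B_0$, and put $S=B_0\cap f^{-1}(0)$. For a tolerance $\eps>0$, the \dt{implicit meshing problem} asks for a polyhedron $G$ that is \dt{$\eps$-isotopic} to $S$. This means that some ambient isotopy of $\RR^n$ carries $S$ onto $G$ and moves no point farther than $\eps$. Singularities make the problem hard, because near a singularity an arbitrarily small error in $f$ can change the answer.

For polynomial $f$, the problem can be solved by cylindrical algebraic decomposition (CAD) \citep{ss83,bpr}, at the price of computing resultants and working with algebraic numbers. Subdivision methods \citep{snyder,pv} only evaluate $f$ and its derivatives on boxes. They also apply to functions that are not polynomials, but they need $S$ to be smooth. Following \citet{bcgy}, we call an algorithm \dt{complete} if it assumes nothing like smoothness or transversality. We call it \dt{purely numerical} if it works by evaluation and dyadic arithmetic, with no resultants and no algebraic numbers. Such an algorithm may use a priori bounds, written in terms of the degree and the coefficient size, to decide when to stop.

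The survey of \citet{survey} names meshing near singularities as an open problem, and \citet{bcgy} gave a purely numerical solution for algebraic curves in the plane. There the singularities are finitely many points. Each can be cut out, and the curve is repaired by counting branches. This does not work for a surface such as the Whitney umbrella $x^2=y^2z$, which is singular along a line and whose cross-section changes along that line. Burr et al.\ closed their paper by asking for a purely numerical subdivision algorithm for surfaces with one-dimensional singularities.

As far as we know, that problem has remained open. The certified algorithms for singular surfaces \citep{mt,cgl,bks} use elimination. The certified numerical algorithms treat smooth sets in any dimension \citep{bw}, or transversal crossings of plane curves \citep{lsvy,bb}, or compute the homology of well-conditioned sets \citep{bcl}. Numerical algebraic geometry handles singular surfaces in practice \citep{bertini}, but with tolerances that are not certified. Beyond polynomials, the decomposition algorithm of \citet{gv01} for Pfaffian functions assumes an oracle that decides whether a set is empty.

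There is a parallel gap in reconstruction from point samples. Smooth surfaces can be recovered up to homeomorphism \citep{ab}, and so can graphs \citep{graphs}. For general singular sets, the known theorems recover the homotopy type of offsets \citep{ccl} or local homology \citep{bendich}. Neither determines the isotopy type.

This paper closes both gaps with one procedure. Our results are as follows.
\begin{itemize}
\item \emph{Point samples} (Theorem~\ref{thm:sample}). The procedure reads a finite set within Hausdorff distance $\delta$ of an unknown compact set $S\subseteq B_0$. For every subanalytic $S$ and all small enough $\delta$, it returns a polyhedron that is $\eps$-isotopic to $S$. It is given no equations, tangents or strata.
\item \emph{Integer polynomials} (Theorem~\ref{thm:overall}(b)). For each $n$, there is a complete and purely numerical subdivision algorithm for the implicit meshing problem. For degree $d$ and $L$-bit coefficients, it subdivides to depth $L(d+1/\eps)^{O(1)}$. The case $n=3$ answers the question of Burr et al.
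\item \emph{Analytic functions} (Theorem~\ref{thm:overall}(a)). Run at increasing precision, the same algorithm returns one fixed, correct mesh from some point on.
\end{itemize}
The set that is meshed is exactly $B_0\cap f^{-1}(0)$, even if it is singular on the boundary of the box or tangent to it. Several sets can be meshed simultaneously.

These are theorems about what numerical computation can determine. The precision that certifies the answer for polynomials is a worst-case bound, and it is far too large for practice. The number of boxes can be exponential in $L$, as it already can be for the Plantinga--Vegter algorithm on smooth curves \citep{bgt}.

The method has two parts. First we triangulate a set using only five operations on compact sets, nested to a depth that depends on $n$ alone. In particular, we build a geometric substitute for the discriminant from these operations. The mesh depends only on the discrete answers that the operations give. Then we show that each operation can be carried out on finite samples, at the cost of passing to a coarser scale. So a fixed number of well separated scales reproduces the exact mesh.

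Several ingredients are borrowed. Triangulation by projecting and lifting is classical \citep{ss83}, \citep[Ch.~8]{vdd}. Towers of small parameters are a standard tool in tame geometry \citep{gv09}, and our discriminant is in the spirit of the limit constructions of \citet{wilkie}. Comparing two thresholds to discard spurious components goes back to \citet{robins}. The use of a priori bounds as stopping criteria follows \citet{bcgy}.

\subsection{Overview of Paper}
\begin{itemize}
\item Section 2 fixes terminology and states the facts that we cite.
\item In Section 3, we mesh a set by exact operations on compact sets.
\item In Section 4, we run these operations on samples and prove the reconstruction theorem.
\item In Section 5, we bound the scales needed for semialgebraic input.
\item Section 6 gives the overall subdivision algorithm.
\item Section 7 shows which restrictions cannot be removed, and Section 8 concludes.
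\end{itemize}

\section{Basic Terminology and Tameness Facts}

A \dt{dyadic number} has the form $a2^b$ with $a,b\in\ZZ$. All distances are in the maximum norm, and $\dist(x,\emptyset)=\infty$. We write $d_H$ for the Hausdorff distance, with $d_H(\emptyset,\emptyset)=0$. A compact set $\wh A$ is a \dt{$\delta$-approximation} of $A$ if $d_H(\wh A,A)\le\delta$. It is a \dt{$\delta$-sample} if it is also a finite set of dyadic points. The \dt{frontier} of a set $C$ is $\partial C=\ol C\setminus C$. The \dt{boundary} $\bd S$ of a compact set $S\subseteq\RR^k$ is $S$ minus its interior. An \dt{isotopy} is a continuous family $(h_\lambda)_{0\le\lambda\le1}$ of homeomorphisms of $\RR^n$ with $h_0=\id$.

{\bf Tameness Facts.}
Fix an o-minimal structure on the real field \citep{vdd}, and call its sets and functions \dt{definable}. Two examples matter here. One consists of the semialgebraic sets. The other is $\RR_{\rm an}$, whose compact definable sets are the compact subanalytic sets. Every function analytic on a neighborhood of $B_0$ is definable in $\RR_{\rm an}$, once restricted to $B_0$.

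We use cell decomposition and dimension theory freely \citep[Ch.~3--4]{vdd}. In particular, a definable set has finitely many connected components, each definable. Also, $\dim\partial C<\dim C$ for nonempty definable $C$, and $\dim\bd S<k$ for compact definable $S\subseteq\RR^k$.

\begin{proposition}[Good Directions {\citep[Ch.~7, \S4]{vdd}}]\label{pro:dir}
Let $Z\subseteq\RR^k$ be definable, with $\dim Z<k$. Consider the $u\in\RR^{k-1}$ such that every line with direction $(u,1)$ meets $Z$ in a finite set. These $u$ form a dense definable set.
\end{proposition}

A dense definable set contains a dense open set, so it contains dyadic points of $[0,1]^{k-1}$.

\begin{proposition}[Triviality {\citep[Ch.~9, \S1]{vdd}}]\label{pro:triv}
Let $\rho:C\to\RR$ be continuous and definable. For some $r_0>0$ there is a homeomorphism $\rho^{-1}((0,r_0])\cong F\times(0,r_0]$ under which $\rho$ becomes the second projection.
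\end{proposition}

A \dt{gauge} is a nondecreasing definable function $\varphi:(0,1]\to(0,1]$. The minimum of finitely many gauges is a gauge. We say that a pair $(\tau,m)$ of positive integers is \dt{admissible} for $\varphi$ if
$$\varphi(r)\ge 2^{-\tau}r^{m-1}\qquad\text{for all } r\in(0,1].$$

\begin{proposition}[Polynomial Bounds {\citep{vdd86}}]\label{pro:poly}
For a gauge definable in $\RR_{\rm an}$, every pair with $\tau$ and $m$ large enough is admissible.
\end{proposition}

{\bf Algebraic Facts.}
Let $K\ge2$ and $L\ge1$. A semialgebraic set has \dt{format} $(K,L)$ if it has a quantifier-free description by at most $K$ integer polynomials, of degree at most $K$ and with coefficients of at most $LK$ bits.

\begin{proposition}[{\citep[Ch.~11, 14, 16]{bpr}}]\label{pro:bpr}
Fix the total number of variables, and consider at most $K$ sets of format $(K,L)$. There is a constant $c$ such that the following have format $(K^c,L)$: any set defined from them by a first-order formula; the connected components of such a set; and the cells of some CAD adapted to them. There are at most $K^c$ components and cells. For a formula of length at most $K$, all of them can be computed with $(KL)^{c}$ bit operations.
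\end{proposition}

Our purely numerical algorithm never performs these computations. They serve only to justify its bounds.

\section{Meshing by Exact Set Operations}

\subsection{The Operations}
Suppose for now that we can do the following with compact definable sets.
\begin{itemize}
\item[(O1)] Create a convex polytope with given dyadic vertices.
\item[(O2)] Form a finite union, a product $A\times B$, or the image under a dyadic linear map of norm at most $2$.
\item[(O3)] Form $A\cap B$.
\item[(O4)] Form $\Split(A,B)$, the list of the closures of the connected components of $A\setminus B$.
\item[(O5)] Test whether $A\subseteq B$.
\end{itemize}
The union of the list $\Split(A,B)$ is $A\ominus B:=\ol{A\setminus B}$. If $S$ lies in the interior of a cube $Q$, then $\bd S=S\cap(Q\ominus S)$. We will also define sets by conjunctions of conditions and by existential quantifiers over bounded variables. Such a set is obtained from (O1)--(O3): extend each condition to a cylinder, intersect, and project.

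\subsection{The Discriminant}
Let $M$ be a positive integer, and put
$$I=[-2M,2M],\qquad J=[-3M,3M],\qquad Y_0=I^{k-1}.$$
Write points of $\RR^k$ as $(y,t)$ with $y\in\RR^{k-1}$, and let $\pi$ denote any projection onto $y$. Let $Z\subseteq Y_0\times I$ and $Y\subseteq Y_0$ be compact and definable. With $y$ ranging over $Y$ and $a,t,b$ over $J$, define
\begin{align*}
P&=\{(y,a,b): a\le b,\ (y,a)\in Z,\ (y,b)\in Z\},\\
Q&=\{(y,a,b):a\le b\}\ominus\{(y,a,b):\exists t\ (a\le t\le b,\ (y,t)\in Z)\},\\
R&=\{(y,a,t,b):(y,a,b)\in Q,\ a\le t\le b,\ (y,t)\in Z\},\\
\Delta&=\{(y,a,b):a=b\},\qquad \Delta'=\{(y,a,t,b):a=t\text{ or }t=b\}.
\end{align*}
The \dt{discriminant} of $Z$ over $Y$ is the compact set
$$\Disc(Z,Y)=\pi\big((P\ominus\Delta)\cap\Delta\big)\ \cup\ \pi(R\ominus\Delta')\ \subseteq\ Y.$$
The first term records where two points of a fiber collide. The second records where a point of a fiber appears inside an interval that is empty in nearby fibers.

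\begin{lemma}\label{lem:disc}
{\rm(i)} Each $y_0\in Y\setminus\Disc(Z,Y)$ has a neighborhood in $Y$ over which $Z$ is the union of the graphs of continuous functions $\xi_1<\dots<\xi_q$, where $q\ge0$.

{\rm(ii)} If $Y\ne\emptyset$ and all fibers of $Z$ over $Y$ are finite, then $\dim\Disc(Z,Y)<\dim Y$.
\end{lemma}
\begin{proof}
(i) There are $r\in(0,M]$ and a neighborhood $U$ of $y_0$ in $Y$ such that distinct points of any one fiber over $U$ are more than $2r$ apart. Otherwise, a sequence in $P\setminus\Delta$ would converge to a point of $\Delta$ over $y_0$. So the fiber over $y_0$ is a finite set $t_1<\dots<t_q$. The intervals $[t_j-r,t_j+r]$ are disjoint, and each holds at most one point of any fiber over $U$. Since $Z$ is compact, they contain the whole fiber when $y$ is close to $y_0$.

Suppose that the $j$th interval missed the fibers over a sequence in $Y$ tending to $y_0$. Then $(y_0,t_j-r,t_j+r)\in Q$, so $(y_0,t_j-r,t_j,t_j+r)\in R\setminus\Delta'$. This contradicts the choice of $y_0$. Hence for $y$ near $y_0$ the interval holds exactly one point $\xi_j(y)$. The function $\xi_j$ is bounded and has a closed graph, so it is continuous.

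(ii) Take a cell decomposition of $\RR^k$ adapted to $Z$ and $Y\times\RR$, and consider its base cells in $Y$. Remove from $Y$ the closures of those of dimension less than $\dim Y$, and the frontiers of the others. The remainder $U$ is open in $Y$, and $\dim(Y\setminus U)<\dim Y$.

Near a point of $U$, the set $Y$ coincides with one cell, and $Z$ is a finite union of disjoint continuous graphs over that cell. So $(P\ominus\Delta)\cap\Delta$ has no point over $U$. Next let $y\in U$, $(y,t)\in Z$ and $a<t<b$. For all $(y',a',b')$ near $(y,a,b)$ with $y'\in Y$, the interval $[a',b']$ meets the fiber over $y'$. Thus $(y,a,b)\notin Q$, and $R\setminus\Delta'$ has no point over $U$. Neither does its closure, because $U$ is open in $Y$. Therefore $\Disc(Z,Y)\subseteq Y\setminus U$.
\end{proof}

\subsection{The Exact Procedure}
A \dt{complex} is a finite family of disjoint, nonempty, bounded, connected definable sets, called \dt{cells}, such that the frontier of each cell is a union of cells. Write $C'<C$ if $C'\subseteq\partial C$. Dimension increases strictly along this relation. It follows that $C'\le C$ if and only if $\ol{C'}\subseteq\ol C$, and that $\partial C$ is the union of the sets $\ol{C'}$ with $C'<C$. So we store a cell as its closure, and we recover the order and the frontiers by (O5) and (O2).

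Fix a number $\gamma\le\min\{1,\eps/n\}$, the largest such power of $2$. The procedure $\textsc{Decompose}(k,\cS,M)$ takes a finite family $\cS$ of compact sets in $[-M,M]^k$. It returns a complex and a dyadic \dt{vertex} $p(C)\in\RR^k$ for each cell $C$. For $k=0$, it returns the single point of $\RR^0$. For $k\ge1$, it has four steps.

STEP 1: DIRECTION.
Try the dyadic points $u\in[0,1]^{k-1}$ in a fixed order of increasing denominator. For each one, apply the shear $(y,t)\mapsto(y-tu,t)$ to the original members of $\cS$. The images, which we still call $S$, lie in $Y_0\times I$. Put
$$T=\bigcup_{S\in\cS}\bd S\ \cup\bigcup_{z\in I\cap\gamma\ZZ}Y_0\times\{z\},$$
and for $i=0,\dots,k-1$ compute
$$Y_{i+1}=\Disc(T,Y_i)\cup\bigcup_{S\in\cS}\Disc(\bd S,Y_i).$$
Accept the first $u$ for which $Y_k=\emptyset$.

STEP 2: BASE.
Call $\textsc{Decompose}(k-1,\{Y_0,\dots,Y_{k-1}\},2M)$, and keep the cells contained in $Y_0$. These are the \dt{base cells}. Denote their vertices by $p'(C)$.

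STEP 3: LIFTING.
For each base cell $C$, compute $\Split(T\cap(\ol C\times I),\partial C\times I)$. Its members are the closures of the \dt{sections} over $C$. For a set $A$, let
$$\Down(A)=\{(y,t)\in Y_0\times I:\exists t'\ (t\le t',\ (y,t')\in A)\},$$
and define $\Up(A)$ symmetrically. Sort the sections as $\Gamma_1,\dots,\Gamma_q$, using the rule that $j\le l$ exactly when $\ol{\Gamma_j}\subseteq\Down(\ol{\Gamma_l})$. Between $\Gamma_j$ and $\Gamma_{j+1}$, insert the \dt{band} whose closure is $\Up(\ol{\Gamma_j})\cap\Down(\ol{\Gamma_{j+1}})$. This sequence of sections and bands is the \dt{stack} over $C$.

STEP 4: VERTICES.
Give each member of a stack a dyadic \dt{height}, increasing strictly along the stack. A section contained in $Y_0\times\{z\}$, with $z\in I\cap\gamma\ZZ$, is a \dt{grid section} and gets height $z$. The $i$th of the $v$ members between the grid sections $z$ and $z+\gamma$ gets height $z+i\gamma2^{-\lceil\log_2(v+1)\rceil}$. A member of the stack over $C$ with height $z'$ gets the vertex $(p'(C),z')$. Return all members of all stacks and their vertices, after undoing the shear.

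\subsection{Correctness Statement}
A compact set $A$ is the \dt{cone} over a compact subset $A'$ with \dt{apex} $p\in A\setminus A'$ if two conditions hold. The segments from $p$ to the points of $A'$ lie in $A$, and each point of $A\setminus\{p\}$ lies on exactly one of them. If $A'$ is empty, this means that $A=\{p\}$.

\begin{theorem}\label{thm:exact}
On definable input, $\textsc{Decompose}(k,\cS,M)$ halts and returns a complex in which each $S\in\cS$ is a union of cells. There is a homeomorphism $h$ of $\RR^k$ such that:
\begin{enumerate}
\item for each cell $C$, the set $h(\ol C)$ is the cone over $h(\partial C)$ with apex $p(C)$;
\item $(1-\lambda)\id+\lambda h$ is a homeomorphism of $\RR^k$ for each $\lambda\in[0,1]$;
\item $\|h(x)-x\|\le k\gamma$ for all $x$.
\end{enumerate}
\end{theorem}

By induction on $\dim C$, property (1) says that $h(\ol C)$ is triangulated by the simplices
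\begin{equation}\label{eq:chain}
\operatorname{conv}\{p(C_0),\dots,p(C_r)\},\qquad C_0<\dots<C_r\le C .
\end{equation}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial.

\emph{Termination.} By Proposition~\ref{pro:dir}, some dyadic $u$ makes all fibers of $T$ finite. For that $u$, Lemma~\ref{lem:disc}(ii) gives $Y_k=\emptyset$, since $\dim Y_0=k-1$. So Step 1 accepts some $u$. We work in the sheared coordinates until the end of the proof. Every $y\in Y_0$ lies in some $Y_i\setminus Y_{i+1}$, so all fibers of $T$ are finite by Lemma~\ref{lem:disc}(i).

Let $h'$ be the homeomorphism supplied by induction for Step 2. If a base cell $C$ is not a point, we use \dt{cone coordinates} $(x,\sigma)\in\partial C\times[0,1]$ for $y\in\ol C$. They are defined by
$$h'(y)=(1-\sigma)h'(x)+\sigma p'(C).$$
The cell $C$ is the part where $\sigma>0$.

\emph{The cells.} A base cell $C$ is connected and lies in one set $Y_i\setminus Y_{i+1}$. By Lemma~\ref{lem:disc}(i), the part of $T$ over $C$ consists of the graphs of continuous functions $\xi_1<\dots<\xi_q$. These graphs are the sections. The constants in $I\cap\gamma\ZZ$ are among the $\xi_j$, so $\xi_1=-2M$ and $\xi_q=2M$. The bands are the sets $\{(y,t):y\in C,\ \xi_j(y)<t<\xi_{j+1}(y)\}$. Thus the sections and bands partition $Y_0\times I$.

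Fix $S\in\cS$. The set of $y\in C$ with $(y,\xi_j(y))\in\bd S$ is closed in $C$. It is also open, by Lemma~\ref{lem:disc}(i) applied to $\bd S$. So each section or band either lies in $\bd S$ or avoids it. Being connected, it either lies in $S$ or avoids $S$.

Each $\xi_j$ extends continuously to $\ol C$. To see this, fix $y\in\partial C$. The set $h'(\partial C)$ is a polyhedron by \eqref{eq:chain}, so it is locally connected. Cone coordinates then give arbitrarily small neighborhoods $U$ of $y$ for which $U\cap C$ is connected. Hence the set of limit values of $\xi_j$ at $y$ is connected. It lies in a finite fiber of $T$, so it is a single value.

We keep the name $\xi_j$ for the extension. Its graph lies in $T$. So over any base cell $C'<C$, it agrees with one of the sections over $C'$, which we call its \dt{limit} over $C'$. The closure of a section is the graph of the extension. The closure of a band is $\{(y,t):y\in\ol C,\ \xi_j(y)\le t\le\xi_{j+1}(y)\}$. Both are unions of cells. So we have a complex, and Step 3 computes its closures correctly.

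\emph{Straight sections.} To the $j$th section over $C$ we attach a continuous function $\zeta_j$ on $\ol C$, by induction on $\dim C$. On each $C'<C$, let it equal the function attached to the limit over $C'$. These pieces fit together continuously on $\partial C$, since a limit of a limit is a limit. If the section has height $z_j$, put
$$\zeta_j(y)=(1-\sigma)\zeta_j(x)+\sigma z_j\qquad\text{for } y=(x,\sigma).$$
When $C$ is a point, put $\zeta_j=z_j$. The heights increase strictly, so $\zeta_j<\zeta_{j+1}$ on $C$. By the same fact for the cells $C'<C$, the functions
$$\alpha=\xi_{j+1}-\xi_j,\qquad\beta=\zeta_{j+1}-\zeta_j$$
are nonnegative on $\ol C$ and vanish at the same points. For a grid section, $\zeta_j$ is the same constant as $\xi_j$.

\emph{The homeomorphism.} We construct increasing homeomorphisms $H_y$ of $I$, for $y\in Y_0$, such that $H_y(t)$ is continuous in $(y,t)$ and $H_y(\xi_j(y))=\zeta_j(y)$ for every section. Piecewise linear interpolation will not do, because new sections can appear over $\partial C$ in the middle of a band. We use it only when $C$ is a point.

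Otherwise, assume that $H$ is already defined over $\partial C$, and fix $j$. For $x\in\partial C$ with $\alpha(x)>0$, there is a unique increasing homeomorphism $\theta_x$ of $[0,1]$ such that the equation
\begin{equation}\label{eq:H}
H_y\big(\xi_j(y)+\nu\alpha(y)\big)=\zeta_j(y)+\theta_y(\nu)\beta(y),\qquad 0\le\nu\le1,
\end{equation}
holds at $y=x$. It depends continuously on $x$. For $y=(x,\sigma)$ with $\sigma>0$, put
$$\mu=\frac{(1-\sigma)\,\alpha(x)}{\alpha(x)+\sigma},\qquad\theta_y=\mu\,\theta_x+(1-\mu)\id,$$
where $\theta_y=\id$ if $\mu=0$. Then define $H_y$ on the band by \eqref{eq:H}.

The map $\theta_y$ is continuous in $y\in C$, because $\theta_x$ is bounded and $\mu$ tends to $0$ wherever $\theta_x$ is undefined or $\sigma=1$. Now let $y$ tend to $x_0\in\partial C$. If $\alpha(x_0)>0$, then $\mu\to1$, so $\theta_y\to\theta_{x_0}$. If $\alpha(x_0)=0$, then $\beta(y)\to0$, and the right side of \eqref{eq:H} tends to $\zeta_j(x_0)=H_{x_0}(\xi_j(x_0))$. So $H$ is continuous on each closed band, and therefore on $Y_0\times I$.

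Set $H_y(t)=t$ for $t\notin I$. For $y\notin Y_0$, use the map $H_{y'}$, where $y'$ is obtained by clamping each coordinate of $y$ to $I$. Define
$$h(y,t)=\big(h'(y),H_y(t)\big).$$
Each $H_y$ fixes $I\cap\gamma\ZZ$, so $|H_y(t)-t|\le\gamma$. The map $(1-\lambda)\id+\lambda h$ is a homeomorphism on the base and an increasing bijection on each fiber. It is continuous and has bounded displacement, so it is a homeomorphism. This proves (2). Undoing the shear turns a displacement $(v,t)$ into $(v+tu,t)$, whose norm is at most $(k-1)\gamma+\gamma$. This proves (3).

It remains to check (1), which is unaffected by the shear. The case where $C$ is a point is clear. Otherwise, $h$ maps a closed section to the set $\{(h'(y),\zeta_j(y)):y\in\ol C\}$, and this is the required cone by the definition of $\zeta_j$.

The image of a closed band is a union of planar convex pieces, one over each segment $[h'(x),p'(C)]$ with $x\in\partial C$. Each piece is a trapezoid or a triangle. Distinct pieces meet only in their common vertical side over $p'(C)$, and the vertex of the band is an interior point of that side. So each piece is the cone from that vertex over its remaining sides. These remaining sides together form the image of the frontier of the band. This gives (1).
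\end{proof}

Given compact sets $S_1,\dots,S_s\subseteq B_0$, the procedure \textsc{Mesh} calls $\textsc{Decompose}(n,\{S_1,\dots,S_s\},1)$. It returns, as $G_i$, the simplices \eqref{eq:chain} for all cells with $\ol C\subseteq S_i$. By Theorem~\ref{thm:exact}, the single isotopy $(1-\lambda)\id+\lambda h$ carries every $S_i$ onto $G_i$, and it moves no point farther than $\eps$. We call $(G_1,\dots,G_s)$ the \dt{exact mesh}. It is determined by the number of members in each split and by the answers to the tests (O5).

\section{Running the Procedure on Samples}

Give each set in a run of \textsc{Mesh} a \dt{level}. Inputs and polytopes have level $0$. The result of (O2), (O3) or (O4) has level $j+2$, where $j$ is the highest level among its arguments. A discriminant adds a bounded number of levels, so Step 1 adds $O(k)$ and Step 3 adds $O(1)$. The trials for different $u$ do not feed into each other, and neither do the liftings of different base cells. Hence all levels are less than a number
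$$N=N(n)=O(n^2),$$
whatever the input may be.

Choose \dt{scales} $\delta_0<\delta_1<\dots<\delta_N\le1$, all powers of $2$. The \dt{numerical run} of \textsc{Mesh} keeps, in place of each set $A$ of level $j$, a set $\wh A$ that is meant to be a $\delta_j$-approximation of $A$. When the arguments have highest level $j$, the operations become the following.
\begin{itemize}
\item[(N1)] Take a $\delta_0$-sample of the polytope.
\item[(N2)] Apply the union, product or linear map to the approximations.
\item[(N3)] Return $\{a\in\wh A:\dist(a,\wh B)\le2\delta_j\}$.
\item[(N4)] Let $V=\{a\in\wh A:\dist(a,\wh B)\ge\delta_{j+1}/4\}$. Link two points of $V$ if their distance is at most $3\delta_j$. Return those connected components of the resulting graph that contain a point $a$ with $\dist(a,\wh B)\ge\delta_{j+1}$.
\item[(N5)] Answer yes if $\dist(a,\wh B)\le2\delta_j$ for all $a\in\wh A$.
\end{itemize}
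To make every run halt, Step 1 tries only denominators up to $\log_2(1/\delta_0)$, and only chains of at most $n+1$ cells are listed. The run gives up if no $u$ is accepted or if the tests are inconsistent with the description in Section 3.

On samples, these operations need only dyadic arithmetic, comparisons and graph search. The depth is bounded. So for fixed $n$, the cost is polynomial in $1/\delta_0$, $1/\eps$ and the size of the input samples.

The \dt{schedule} $(\tau,m)$, for integers $\tau\ge1$ and $m\ge2$, is the choice of scales
$$\delta_j=2^{-\tau m^{N-j}}.$$

\begin{theorem}[Reconstruction]\label{thm:sample}
Let $S_1,\dots,S_s\subseteq B_0$ be compact and definable, and let $\eps>0$. There is a gauge $\varphi$ with the following property. Suppose that
\begin{equation}\label{eq:sep}
\delta_j\le\varphi(\delta_{j+1})\qquad(0\le j<N).
\end{equation}
Then the numerical run of \textsc{Mesh}, on any $\delta_0$-approximations of the $S_i$, returns the exact mesh.

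Condition \eqref{eq:sep} holds for every schedule that is admissible for $\varphi$. In particular, if the $S_i$ are subanalytic, then it holds whenever $\tau$ and $m$ are large enough.
\end{theorem}
\begin{proof}
The exact run performs finitely many operations, all on compact definable sets. For each operation, we impose upper bounds on $\varphi$. Each bound is a gauge once it is truncated at $1$, so their minimum is a gauge. We then show, by induction along the run, that every test is answered correctly and that every set of level $j$ is $\delta_j$-approximated. The order within a list is irrelevant to the procedure.

To begin, require $\varphi(r)\le r/16$. This settles (N2), which at most doubles the error. Also require $\varphi\le2^{-q}$, where $q$ is the largest denominator tried in the exact run. Then the cap in Step 1 has no effect. In the rest of the proof, put $e=\delta_j$ and $r=\delta_{j+1}$.

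\emph{Tests.} If $A\subseteq B$, then (N5) answers yes. Otherwise, $b=\max_{x\in A}\dist(x,B)$ is positive, and we require $\varphi\le b/5$. Some $a\in\wh A$ then has $\dist(a,\wh B)\ge b-2e>2e$, so the answer is no.

\emph{Intersections.} Require $\varphi\le\psi/4$, where
$$\psi(r')=\inf\big\{\max(\dist(x,A),\dist(x,B)):\dist(x,A\cap B)\ge r'\big\}.$$
This function is positive by compactness. A point of $A\cap B$ is within $e$ of some $a\in\wh A$, and (N3) keeps that $a$. Conversely, a point that is kept lies within $3e<\psi(r)$ of both $A$ and $B$. So it lies within $r$ of $A\cap B$. In particular, nothing is kept if $A\cap B$ is empty.

\emph{Splits.} Let $\rho=\dist(\cdot,B)$, and let $C_1,\dots,C_q$ be the components of $A\setminus B$. For $r'>0$, put $C_i^{r'}=\{x\in C_i:\rho(x)\ge r'\}$. These sets are compact. If $B$ is empty, they equal $C_i$, and all conditions below on distances to $B$ or $\wh B$ hold trivially. We need three facts.
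\begin{itemize}
\item[(a)] There is $r_0>0$ such that $C_i^{r'}$ is connected for all $r'\le r_0$. Indeed, Proposition~\ref{pro:triv} makes it a retract of $C_i$. Require $\varphi\le r_0$.
\item[(b)] As $r'\to0$, the sets $C_i^{r'}$ increase and converge to $\ol{C_i}$ in Hausdorff distance. So $\chi(\delta)=\sup\{r'\le1:d_H(C_i^{r'},\ol{C_i})\le\delta/2\}$ is positive. Require $\varphi\le\chi/4$.
\item[(c)] For $i\ne l$, the disjoint compact sets $C_i^{r'/8}$ and $C_l^{r'/8}$ are at a positive distance. Require $\varphi(r')$ to be at most one sixth of it.
\end{itemize}
Recall that $e\le\varphi(r)$ and $r\le\varphi(\delta_{j+2})$. If $a\in\wh A$ and $x\in A$ are within $e$ of each other, then
\begin{equation}\label{eq:margin}
|\dist(a,\wh B)-\rho(x)|\le2e\le r/8.
\end{equation}
So for $a\in V$, every such $x$ lies in some $C_i^{r/8}$. By (c), the index $i$ depends only on $a$. Linked points have the same index, because their partners in $A$ are at most $5e$ apart. Thus each component of the graph has a single index $i$, and it lies within $e$ of $C_i$.

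Let $W_i$ be the set of points of $\wh A$ within $e$ of $C_i^{r/2}$. By \eqref{eq:margin}, it lies in $V$, and its points have index $i$. It is connected in the graph. Otherwise it would split into two nonempty parts at distance at least $3e$, and their closed $e$-neighborhoods would disconnect $C_i^{r/2}$, contrary to (a).

By \eqref{eq:margin} again, every $a$ with $\dist(a,\wh B)\ge r$ lies in some $W_i$. Conversely, each $W_i$ contains such a point, because $C_i^{2r}$ is nonempty by (b). So (N4) returns exactly $q$ components, one containing each $W_i$. The $i$th lies within $e$ of $C_i$, and every point of $C_i^{2r}$ lies within $e$ of it. By (b), its Hausdorff distance from $\ol{C_i}$ is at most $e+\delta_{j+2}/2\le\delta_{j+2}$.

This completes the induction. The two runs have the same discrete answers, so they return the same mesh. Finally, an admissible schedule satisfies
$$\varphi(\delta_{j+1})\ge2^{-\tau-\tau(m-1)m^{N-j-1}}\ge2^{-\tau m^{N-j}}=\delta_j,$$
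and Proposition~\ref{pro:poly} gives the last assertion.
\end{proof}

\noindent REMARKS:
\\ 1. Suppose that we are given only a sample and a bound $\delta$ on its error. Use the schedule $(m,m)$ with the largest $m$ such that $\delta_0\ge\delta$. Then $m\to\infty$ as $\delta\to0$. So this one rule is correct on every compact subanalytic set, for all small $\delta$.
\\ 2. The first part of the theorem holds in every o-minimal structure. Only the choice of schedule depends on how fast definable functions can grow.

\section{Separation Bounds}

For semialgebraic input, we now bound the gauge in terms of the format. Constants in this section depend only on $n$.

\begin{lemma}\label{lem:gauge}
If the graph of a gauge $\varphi$ has format $(K,L)$, then
$$\varphi(r)\ge2^{-LK^{O(1)}}r^{K^2}\qquad(0<r\le1).$$
\end{lemma}
\begin{proof}
The graph has empty interior. So the product $F(r,z)$ of the nonzero polynomials describing it vanishes on it. Since $\varphi>0$, we may divide $F$ by a power of $z$ and assume that $F(r,0)$ is not the zero polynomial. The degree of $F$ is at most $K^2$. The absolute values of its coefficients sum to at most $2^\ell$, with $\ell=LK^{O(1)}$.

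For $r\le2^{-\ell-1}$, the lowest term of $F(r,0)$ dominates, so $|F(r,0)|\ge r^{K^2}/2$. Also $|F(r,z)-F(r,0)|\le2^\ell z$ for $r,z\in(0,1]$. Taking $z=\varphi(r)$ gives $\varphi(r)\ge2^{-\ell-1}r^{K^2}$. For larger $r$, use monotonicity.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $S_1,\dots,S_s$ have format $(K,L)$, with $s\le K$ and $1/\eps\le K$. There is a constant $c=c(n)$ such that the gauge in Theorem~\ref{thm:sample} can be chosen with $(\tau,m)=(LK^c,K^c)$ admissible.
\end{theorem}
\begin{proof}
Call a set \dt{small} if it has format $(K^{O(1)},L)$. We first show that the exact run creates only $K^{O(1)}$ sets, all small. By Proposition~\ref{pro:bpr}, each operation on small sets yields $K^{O(1)}$ small sets, provided that the shears have denominators $K^{O(1)}$. The number of levels is bounded, so it suffices to check the shears.

Suppose that the family $\cS$ passed to Step 1 is small. The directions that fail the condition in Proposition~\ref{pro:dir}, for the union of the sets $\bd S$, then form a small set with empty interior. They lie in the zero set of a nonzero polynomial of degree $K^{O(1)}$. Such a polynomial cannot vanish on a grid having more points per side than its degree. So Step 1 accepts a direction with denominator $q=K^{O(1)}$, after $K^{O(1)}$ trials.

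Next consider the upper bounds placed on $\varphi$ in the proof of Theorem~\ref{thm:sample}. The bound $2^{-q}$ is at least $2^{-K^{O(1)}}$. Each of the others, except $r_0$, is defined from small sets by a fixed first-order formula. So its graph is small, and Lemma~\ref{lem:gauge} applies.

To bound $r_0$, take a CAD adapted to the small set $\{(r,x):r>0,\ x\in C_i^r\}$, with $r$ as the first coordinate. The slices $D_r$ of its cells are connected. Whether $C_i^r$ is connected therefore depends only on which slices are nonempty, and on the pairs for which $\ol{D_r}$ meets $D'_r$. Each of these conditions defines a small subset of the $r$-axis. By Cauchy's root bound, all of them have constant truth value on an interval $(0,r_*]$ with $r_*\ge2^{-LK^{O(1)}}$. Since $C_i^r$ is connected for all small $r$, it is connected on this whole interval. So we may take $r_0=r_*$.

Thus every upper bound on $\varphi(r)$ is at least $2^{-LK^{O(1)}}r^{K^{O(1)}}$, and so is their minimum.
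\end{proof}

The bounds cited in Proposition~\ref{pro:bpr} are effective, so $c(n)$ can be computed from $n$. We have not tried to make it explicit or small.

\section{Overall Algorithm}

Let $f_1,\dots,f_s$ be functions on $B_0$, and put $S_i=B_0\cap f_i^{-1}(0)$. We assume that each $f_i$ has a \dt{box function} $\Box f_i$. For a dyadic cube $B\subseteq B_0$ of width $w(B)$, it returns an interval that contains $f_i(B)$ and has length at most $\Lambda w(B)$. The algorithm need not know the constant $\Lambda\ge2$. The only predicate that we use is the exclusion test
$$C_0(B):\qquad 0\notin\Box f_i(B).$$

For an integer polynomial of degree at most $d$ with coefficients less than $2^L$ in absolute value, we take $\Lambda=nd(d+1)^n2^L$. We let $\Box f_i(B)$ be the interval of length $\Lambda w(B)$ centered at the value of $f_i$ at the center of $B$.

The algorithm has a schedule $(\tau,m)$ as its parameter. It uses one extra scale, $\delta_{-1}=2^{-\tau m^{N+1}}$.
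\begin{itemize}
\item PHASE 1: SUBDIVISION. For each $i$, start a queue with $B_0$, and process each cube $B$ in it as follows. If $C_0(B)$ holds, discard $B$. If it fails and $w(B)=\delta_{-1}$, add the center of $B$ to $\wh S_i$. In all other cases, put the $2^n$ children of $B$ in the queue.
\item PHASE 2: CONSTRUCTION. Return the result of the numerical run of \textsc{Mesh} on $\wh S_1,\dots,\wh S_s$.
\end{itemize}

\begin{theorem}[Correctness]\label{thm:overall}
{\rm(a)} Let the $f_i$ be analytic on a neighborhood of $B_0$. For all large enough $\tau$ and $m$, the algorithm returns the exact mesh of $S_1,\dots,S_s$.

{\rm(b)} For each $n$ there is a constant $c$ with the following property. Let the $f_i$ be integer polynomials of degree at most $d$, with coefficients less than $2^L$ in absolute value, where $d,L\ge1$. Put $K=s+d+\lceil1/\eps\rceil$. Then the algorithm with $(\tau,m)=(LK^c,K^c)$ returns the exact mesh. It subdivides to depth $LK^{O(1)}$, and it uses $2^{LK^{O(1)}}$ bit operations.

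In both cases, one ambient isotopy carries each $S_i$ onto $G_i$ and moves no point farther than $\eps$.
\end{theorem}
\begin{proof}
Define the gauge
$$\psi_i(r)=\min\big\{1,\ \inf\{|f_i(x)|:x\in B_0,\ \dist(x,S_i)\ge r\}\big\}.$$
Decrease the gauge $\varphi$ of Theorem~\ref{thm:sample} so that $\varphi\le\psi_i/(2\Lambda)$ for all $i$. For an admissible schedule, the computation at the end of that proof also gives $\delta_{-1}\le\varphi(\delta_0)$.

A cube that meets $S_i$ is never discarded, so every point of $S_i$ is within $\delta_{-1}$ of $\wh S_i$. Conversely, a point $x\in\wh S_i$ has $|f_i(x)|\le\Lambda\delta_{-1}<\psi_i(\delta_0)$, so $\dist(x,S_i)<\delta_0$. Thus $\wh S_i$ is a $\delta_0$-sample of $S_i$, and Theorem~\ref{thm:sample} applies.

In case (a), all large pairs are admissible by Proposition~\ref{pro:poly}. In case (b), the stated pair is admissible for large $c$, by Theorem~\ref{thm:bound} and by Lemma~\ref{lem:gauge} applied to $\psi_i$. The depth is $1+\tau m^{N+1}$, and the cost is polynomial in $1/\delta_{-1}$.
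\end{proof}

\noindent REMARKS:
\\ 1. Part (b) is complete and purely numerical. The polynomials need not be square-free, and their zero sets may have any dimension. The only algebraic information used, besides values at dyadic points, is the pair of numbers $d$ and $L$.
\\ 2. Inequalities are handled in the same way. To sample $B_0\cap\{f_i\ge0\}$, discard $B$ when $\Box f_i(B)$ is entirely negative, and use $\max\{0,-f_i\}$ in place of $|f_i|$ in $\psi_i$. The isotopy also carries each Boolean combination of the input sets to the same combination of their meshes.

The exponential cost comes from storing sets as lists of points. It can be avoided if we allow algebraic computations on approximating polynomials. The following variant is therefore not purely numerical. Its interest lies in analytic input, to which CAD cannot be applied directly.

\begin{proposition}\label{pro:hybrid}
Fix $n$. Suppose that the analytic functions $f_i$ can be evaluated at dyadic points to any requested accuracy. There is a variant of the algorithm that satisfies Theorem~\ref{thm:overall}(a), and whose number of evaluations and bit operations is polynomial in $\tau$, $m$, $s$ and $1/\eps$.
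\end{proposition}
\begin{proof}
Let $D=m\log_2(1/\delta_{-1})$. Compute a rational polynomial $g_i$ by tensor Chebyshev interpolation of $f_i$, with degree $D$ in each variable. Round the nodes, the values and the Chebyshev coefficients to $D$ bits. Chebyshev interpolants of an analytic function converge geometrically, and rounding errors are amplified by a factor of only $D^{O(1)}$. So $|f_i-g_i|\le\delta_{-1}$ on $B_0$ once $m$ is large.

Take $\wh S_i=\{x\in B_0:|g_i(x)|\le\delta_{-1}\}$. It contains $S_i$, and $|f_i|\le2\delta_{-1}$ on it. As in the previous proof, it is a $\delta_0$-approximation of $S_i$ for all large $\tau$ and $m$. Theorem~\ref{thm:sample} does not need the approximations to be finite. So we run \textsc{Mesh} on these semialgebraic sets, and we represent polytopes exactly.

The graph components in (N4) are the intersections of $V$ with the connected components of its closed $\frac32\delta_j$-neighborhood. Everything else in (N2)--(N5) is given by first-order formulas in a bounded number of variables. The number of levels is bounded, so Proposition~\ref{pro:bpr} gives a polynomial cost.
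\end{proof}

\section{Limits of the Numerical Approach}

Three restrictions in our results are unavoidable.

\emph{There is no stopping rule for analytic input.} Finitely many approximate values cannot distinguish $x_1^2$ from $x_1(x_1-a)$ when $a$ is small enough. Yet the first zero set is connected and the second is not. So Theorem~\ref{thm:overall}(a) cannot be turned into an algorithm that halts with a guarantee, even for quadrics with real coefficients.

\emph{Samples must have accuracy $2^{-Ld^{\Omega(n)}}$.} For $n\ge2$, the polynomial
$$(2^Lx_1-1)^2+\sum_{i=2}^{n-1}(x_i-x_{i-1}^d)^2+x_n^2(x_n-x_{n-1}^d)^2$$
has two real zeros, at distance $2^{-Ld^{n-1}}$. Replacing the last term by $x_n^2$ leaves just one of them. Any method that sees only samples must resolve this distance. So for fixed $n$, $s$ and $\eps$, the number of bits of accuracy in Theorem~\ref{thm:bound} is optimal up to the exponent of $d$.

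\emph{Some tameness is needed.} It is not enough that $S$ be isotopic to a polyhedron, as every arc in the plane is.

\begin{proposition}
Consider a rule that assigns a polyhedron to each pair consisting of a finite set and a number $\delta$. Call it eventually correct on $S$ if, for all small $\delta$, it maps every $\delta$-sample of $S$ to a polyhedron homeomorphic to $S$. No rule is eventually correct on all polygonal graphs and all arcs in the plane.
\end{proposition}
\begin{proof}
Suppose that a rule is eventually correct on all polygonal graphs. Let $A_1$ be a segment, and choose disjoint squares $D_1,D_2,\dots$ centered on it and shrinking to one endpoint. Put $\eta_1=1$.

Given a polygonal arc $A_j$, choose a square in $D_j$, centered on the arc, with side less than $\eta_j$. Inside it, replace the arc by a polygonal path that touches itself once without crossing. The result $A_j'$ contains a cycle. Choose $\delta<\eta_j$ so small that the rule is correct on $A_j'$ at $\delta$, and take a $(\delta/4)$-sample $P_j$ of $A_j'$. Open the touching point by a move smaller than $\delta/4$, inside the same square, to obtain an arc $A_{j+1}$. Put $\eta_{j+1}=\delta/4$.

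The changes take place in disjoint shrinking squares, so the $A_j$ converge to an arc $A$. The changes after stage $j$ have size at most $\eta_{j+1}$, so $P_j$ is a $\delta$-sample of $A$. The rule maps it to a polyhedron with a cycle. This happens at every stage, and the values of $\delta$ tend to $0$.
\end{proof}

\section{Conclusion}

Singularities of any dimension can be meshed by subdivision without elimination. A finite sample, read at $O(n^2)$ scales, determines the ambient isotopy type of a compact subanalytic set. For integer polynomials, the scales can be fixed in advance from the degree and the coefficient size. Three problems remain.
\\(a) Our subdivision refines the whole zero set to one depth. Can it stop early on the smooth parts, as the Plantinga--Vegter algorithm does, and still join them to the singular parts?
\\(b) Proposition~\ref{pro:hybrid} achieves polynomial cost by using algebra. Is there a purely numerical algorithm for singular surfaces whose cost is polynomial in $d$ and $L$?
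\\(c) Any explicit lower bound on the gauge $\varphi$ turns Theorem~\ref{thm:overall}(a) into a halting algorithm. For which classes of transcendental functions can such a bound be proved?

\end{document}
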